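\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\ol}{\overline}

\begin{document}
\title[Orthogonal complex structures and quadrics]{Orthogonal complex structures and twistor quadrics by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salamon and Viaclovsky proved two Liouville theorems for orthogonal complex structures in $\R^4$, classified the non-singular quadrics in $\CP^3$ up to conformal transformations of $S^4$, and determined their discriminant loci. We give short proofs of these results. The classification comes from choosing one eigenvector. The discriminant torus is unknotted because it can be followed along a line segment of quadrics to a Clifford torus. The Liouville theorems come from counting intersections with projective lines, and require no extension theorem for analytic sets.
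\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Give $\R^4$ its Euclidean metric and standard orientation, and write $J_0$ for the complex structure of $\R^4=\C^2$.

\begin{definition}
An \emph{orthogonal complex structure} (OCS) on an open subset of $\R^4$ is an integrable almost complex structure of class $C^1$ that is compatible with the metric and the orientation.
\end{definition}

This notion is conformally invariant, so it also makes sense on $S^4=\R^4\cup\{\infty\}$. Our purpose is to reprove the five theorems stated in the introduction of \cite{SV}. Two of them concern uniqueness.

\begin{theorem}\label{t1}
Suppose that $\Lambda\subset\R^4$ is closed and has one-dimensional Hausdorff measure zero. Every OCS on $\R^4\setminus\Lambda$ is the image of $J_0$ under a conformal transformation. If it is not constant, then it extends to $\R^4\setminus\{p\}$ for some point $p$, and no further.
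\end{theorem}

\begin{theorem}\label{t2}
Suppose that $\Lambda\subset\R^4$ is a round circle or a straight line. Up to sign, $\R^4\setminus\Lambda$ carries exactly one OCS that is not conformally equivalent to a constant one. It does not extend to any point of $\Lambda$.
\end{theorem}

\begin{remark}
The case of Theorem~\ref{t1} in which $\Lambda$ is a point is due to Wood \cite{Wood}. In \cite{SV}, the extension theorems of Shiffman \cite{Shiffman} and Bishop \cite{Bishop} are used to close up the graph of the OCS to an algebraic surface, whose degree is then found to be one. We make the degree count directly on the open graph. The gain for these two theorems is in prerequisites rather than length: Rouch\'e's theorem replaces the theorems of Shiffman, Bishop and Chow.
\end{remark}

The other three theorems, which occupy most of \cite{SV}, concern the position of a quadric relative to the twistor fibration $\pi\colon\CP^3\to S^4$. The conformal group $SO_\circ(1,5)$ acts on $\CP^3$, permuting the fibers of $\pi$, which are called \emph{twistor lines}. We use homogeneous coordinates $[\xi_1,\xi_2,W_1,W_2]$; the first two are denoted $\xi_0,\xi_{12}$ in \cite{SV}.

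\begin{theorem}\label{class}
Every non-singular quadric in $\CP^3$ is carried by an element of $SO_\circ(1,5)$ to the zero set of one of the forms
\begin{gather}
e^{\lambda+i\nu}\xi_1^2+e^{-\lambda+i\nu}\xi_2^2+e^{\mu-i\nu}W_1^2+e^{-\mu-i\nu}W_2^2,\label{diag}\\
i(\xi_1^2+\xi_2^2)-k\xi_1W_1+k\xi_2W_2-\xi_1W_2+\xi_2W_1,\label{nondiag}
\end{gather}
where $\lambda,\mu\in\R$, $\nu\in[0,\pi/2)$ and $k\in[0,1)$.
\end{theorem}

The \emph{discriminant locus} $D$ of a quadric $\Q$ consists of the points of $S^4$ whose twistor line is tangent to $\Q$ or contained in it. Real quadrics are defined in Section~\ref{twistor}.

\begin{theorem}\label{main}
A non-singular quadric $\Q\subset\CP^3$ is of exactly one of the following types.
\begin{enumerate}
\item[(0)] $\Q$ is real, $D$ is a round circle, and every twistor line over $D$ lies in $\Q$.
\item[(1)] No twistor line lies in $\Q$, and $D$ is a smoothly embedded unknotted torus.
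\item[(2)] Exactly one or exactly two twistor lines lie in $\Q$, and $D$ is a torus pinched at one or two points respectively.
\end{enumerate}
\end{theorem}

Here \emph{unknotted} means isotopic in $S^4$ to a torus of revolution in $\R^3$. \emph{Pinching} $S^1\times S^1$ means collapsing a circle $S^1\times\{t\}$ to a point.

\begin{theorem}\label{torus}
A quadric of type {\rm(1)} defines two distinct OCSes on the complement of a smoothly embedded solid torus in $S^4$.
\end{theorem}

The proof of Theorem~\ref{class} in \cite{SV} passes through the stabilizer of a real quadric and a Lorentzian singular value decomposition. Smoothness of $D$ is then checked case by case on the normal forms, and its topology is found using an Euler characteristic formula, the Schoenflies theorem and Alexander's solid torus theorem. We avoid these steps by asking at the outset whether $\Q$ contains a twistor line. If it does, we send that line to infinity, and $D$ becomes an explicit family of ellipses. If it does not, an eigenvector splits the quadratic form into two binary forms, and a deformation reduces the topology to a single example.

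Several ingredients have precedents. The normal forms and the Clifford torus example are those of \cite{SV}, where limits of tori are also used to treat certain special quadrics. Armstrong \cite[Propositions 3.1 and 4.2]{Armstrong} observed, for surfaces of any degree, that a twistor line at infinity lowers the degree of the discriminant, and that the discriminant locus is smooth at a simple tangency. Lemma~\ref{smooth} is a transversality version of the latter fact. The operator in Lemma~\ref{split} is an analogue of the cosquare used for congruence of matrices, as in Horn and Sergeichuk \cite{HS}, and the vector field in Proposition~\ref{unknot} is the one from the usual proof of Ehresmann's theorem. Chirka's survey \cite{Chirka} contains further results on removable singularities, together with another account of the classification and of the discriminant loci of the model quadrics. We have not been able to compare its proofs with ours in detail. No result of \cite{SV}, \cite{Armstrong} or \cite{Chirka} is assumed below.

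\section{Twistor geometry}\label{twistor}

This section fixes notation for standard material; see \cite{AHS,Atiyah,ES}.

\subsection{Quaternionic matrices}
We identify $\R^4=\C^2$ with the real algebra $\HH$ of matrices
\[
q=\begin{pmatrix}z_1&-\ol z_2\\ z_2&\ol z_1\end{pmatrix}=x_0+x_1e_1+x_2e_2+x_3e_3,
\]
where
\[
e_1=\begin{pmatrix}0&-i\\-i&0\end{pmatrix},\quad
e_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
e_3=e_1e_2=\begin{pmatrix}-i&0\\0&i\end{pmatrix}.
\]
Write $\R^3$ for the span of $e_1,e_2,e_3$ and $S^2$ for its unit sphere. For each non-zero $\xi\in\C^2$, the map $q\mapsto q\xi$ is a real isomorphism $\HH\to\C^2$. Every complex $2\times2$ matrix is uniquely $q+iq'$ with $q,q'\in\HH$, and
\begin{equation}\label{det}
\det(q+iq')=|q|^2-|q'|^2+2i\langle q,q'\rangle .
\end{equation}
The trace-free part $m^\circ$ of a matrix $m$ lies in $\R^3\oplus i\R^3$. We shall also use the skew form
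\[
\omega(\xi,\eta)=\xi_2\eta_1-\xi_1\eta_2 .
\]
The map $m\mapsto\omega(\xi,m\eta)$ identifies trace-free matrices with symmetric bilinear forms on $\C^2$, and preserves determinants.

\subsection{Twistor space of $S^4$}
The antilinear map $j(\xi_1,\xi_2)=(-\ol\xi_2,\ol\xi_1)$ commutes with $\HH$. Let it act on both entries of $(\xi,W)\in\C^2\oplus\C^2=\C^4$. Since $j^2=-1$, any $j$-invariant subspace has even dimension. Those of dimension two are
\[
L_q=\{W=q\xi\}\quad(q\in\HH),\qquad L_\infty=\{\xi=0\}.
\]
These are the twistor lines, and $\pi$ sends $L_q$ to $q$. The group $GL(2,\HH)$ of linear automorphisms commuting with $j$ is transitive on $\CP^3$ and on ordered pairs of distinct twistor lines. It acts on $S^4$ through a surjection onto $SO_\circ(1,5)$.

We use the same letter $F$ for a quadratic form on $\C^4$ and its symmetric bilinear form. Two forms are \emph{equivalent} if they are related by $GL(2,\HH)$ and multiplication by a non-zero scalar. A quadric is \emph{real} if it has a defining form with $F(jv)=\ol{F(v)}$.

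\subsection{Graphs of complex structures}
The point $[\xi,q\xi]$ represents the complex structure on $T_q\R^4$ whose $(1,0)$-forms are spanned by the entries of $(dq)\xi$. Thus $J_0$ corresponds to $\xi_2=0$, and $j$ reverses the sign of a complex structure. The action of $GL(2,\HH)$ agrees with that of conformal maps on complex structures.

A $C^1$ section of $\pi$ is an OCS if and only if its graph is a complex submanifold. Indeed, if $\xi=(1,a)$ locally, the $(1,0)$-forms are spanned by $\theta_1=dz_1-a\,d\ol z_2$ and $\theta_2=dz_2+a\,d\ol z_1$, so integrability means that $da\wedge\theta_1\wedge\theta_2=0$. On the graph we have $da\wedge dW_1\wedge dW_2=da\wedge\theta_1\wedge\theta_2$, and the vanishing of this form says that the tangent spaces are complex. A $C^1$ submanifold with complex tangent spaces is holomorphic, by the Cauchy--Riemann equations.

\section{Degree one solutions and real quadrics}

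Let $\Gamma$ be the graph of an OCS on a connected open set $\Omega\subset\R^4$. It is a closed complex hypersurface in $\pi^{-1}(\Omega)$. We say that a projective line $\ell$ \emph{lies over} $\Omega$ if $\pi(\ell)\subset\Omega$. Such a line has an intersection number $\ell\cdot\Gamma$, which depends linearly on its homology class in $\pi^{-1}(\Omega)$. This number is $1$ for a twistor line. If $\ell\not\subset\Gamma$, it counts the points of $\ell\cap\Gamma$ with their positive multiplicities.

\subsection{Degree one solutions}

\begin{lemma}\label{plane}
Suppose that the lines over $\Omega$ with $\ell\cdot\Gamma=1$ are dense among all lines in $\CP^3$. Then the OCS is the image of $J_0$ under a conformal transformation.
\end{lemma}

\begin{proof}
Near any of its points, write $\Gamma$ in affine coordinates $(u,w)\in\C^2\times\C$ as $w=f(u)$, with $f(0)=0$ and $df(0)=0$. If $f\not\equiv0$, choose $v$ with $f(tv)\not\equiv0$. This function of $t$ has an isolated zero of order at least two at $t=0$. By Rouch\'e's theorem, every line close to $\{(tv,0)\}$ has isolated intersections with $\Gamma$ of total multiplicity at least two. This contradicts the hypothesis. Hence $\Gamma$ coincides locally with its tangent plane and, being connected, lies in a single plane.

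Let $P\subset\C^4$ be the corresponding hyperplane. The $j$-invariant subspace $P\cap jP$ is a twistor line. After moving it to $L_\infty$ and rotating $\xi$, we have $P=\{\xi_2=0\}$. This is the graph of $J_0$ together with $L_\infty$.
\end{proof}

The lines $W=(q+iq')\xi$, with $q,q'\in\HH$, form a dense open subset of all lines. For $\xi\ne0$ there is a unique $u\in\HH$ with $u\xi=i\xi$. Since $u$ has eigenvalue $i$, it lies in $S^2$. As $(q+iq')\xi=(q+q'u)\xi$, we obtain the familiar fact that
\begin{equation}\label{sphere}
\pi\{W=(q+iq')\xi\}\subset q+q'S^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}]
Put $\Omega=\R^4\setminus\Lambda$. The orthogonal projection of $\Lambda$ to any line has measure zero, so almost every member of any family of parallel hyperplanes lies in $\Omega$. In particular $\Omega$ is connected, since any two balls in $\Omega$ can be joined through two non-parallel hyperplanes of this kind.

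Fix $q'\neq0$. For almost every $q$, the hyperplane $q+q'\R^3$ lies in $\Omega$. By \eqref{sphere}, the lines $W=(q+itq')\xi$, for $0\le t\le1$, then lie over $\Omega$. The one with $t=0$ is a twistor line, so the one with $t=1$ also has intersection number $1$. Thus Lemma~\ref{plane} applies, and the OCS is the image of $J_0$ under a conformal map $\phi$.

If $\phi(\infty)=\infty$, then $\phi$ is a similarity and the OCS is constant. Otherwise the OCS extends to the complement of $p=\phi(\infty)$. It has no limit at $p$, because the closure of its graph contains all of $L_p$.
\end{proof}

\subsection{Geometry of a real quadric}\label{realq}
Let $\Q_0$ be the real quadric $\omega(\xi,W)=0$. It consists of $L_\infty$ and the points $[\eta,\tau\eta]$ with $\tau\in\C$, so it meets $L_q$ at the eigenvectors of $q$. If $q\notin\R$, then $q$ has one eigenvalue in each open half-plane. Writing $S^1=\R\cup\{\infty\}$, we therefore have a disjoint union
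\[
\Q_0=\Q^+\cup\pi^{-1}(S^1)\cup\Q^-,\qquad
\Q^\pm=\{[\eta,\tau\eta]:\pm\operatorname{Im}\tau>0\}.
\]
The two sheets are interchanged by $j$, and are the graphs of OCSes $\pm J_1$ on $\R^4\setminus\R$. Neither sheet lies in a plane, so $\pm J_1$ are not conformally constant. The closure of each sheet contains $\pi^{-1}(S^1)$, so $\pm J_1$ have no limit at any point of $S^1$.

\begin{lemma}\label{miss}
Every point outside $\ol{\Q^+}$ lies on a line disjoint from $\ol{\Q^+}$. The same holds for $\ol{\Q^-}$.
\end{lemma}

\begin{proof}
For a point of $\Q^-$, take the line on which $\tau$ is constant. For $[\xi,W]\notin\Q_0$, choose distinct $\tau_1,\tau_2$ in the lower half-plane and solve $\xi=\eta_1+\eta_2$, $W=\tau_1\eta_1+\tau_2\eta_2$. The vectors $\eta_1,\eta_2$ are independent because $\xi,W$ are. The line joining $[\eta_1,\tau_1\eta_1]$ to $[\eta_2,\tau_2\eta_2]$ contains $[\xi,W]$, so it meets $\Q_0$ only at these two points of $\Q^-$. Applying $j$ gives the second statement.
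\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
After a conformal transformation, the domain $\Omega$ is $\R^4\setminus\R$ with at most one further point $p$ removed, namely the image of $\infty$. We regard $\Q^\pm$ as graphs over $\Omega$. It remains to show that an OCS whose graph $\Gamma$ is neither $\Q^+$ nor $\Q^-$ is conformally constant.

Choose $z\in\Gamma\setminus\Q^+$, and a line $\ell_-$ through $z$ that misses $\ol{\Q^+}$. By tilting it slightly about $z$, we may assume that it also misses $L_p$ and is transverse to $\Gamma$ at $z$. Then $\ell_-$ lies over $\Omega$. Construct $\ell_+$ in the same way with the sheets exchanged. Since $\Q_0$ has degree two,
\[
\ell_\pm\cdot\Q^\pm=2,\qquad \ell_\pm\cdot\Q^\mp=0,\qquad \ell_\pm\cdot\Gamma\ge1 .
\]
The set $\Omega$ has the homology of $S^2$ in degrees at most two, so the second real homology group of $\pi^{-1}(\Omega)=\Omega\times\CP^1$ has dimension two. Hence $\ell_+,\ell_-$ form a basis, and any line $\ell$ over $\Omega$ satisfies
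\[
[\ell]=\alpha[\ell_+]+\beta[\ell_-],\qquad
\alpha=\tfrac12\,\ell\cdot\Q^+,\quad\beta=\tfrac12\,\ell\cdot\Q^-,\quad\alpha+\beta=1 .
\]
For a twistor line this gives $\ell_+\cdot\Gamma+\ell_-\cdot\Gamma=2$, so both terms equal $1$. Consequently $\ell\cdot\Gamma=1$ for every line over $\Omega$. These lines are dense by \eqref{sphere}, since for fixed $q'$ the set $q+q'S^2$ meets $\R\cup\{p\}$ only for a null set of $q$. Lemma~\ref{plane} completes the proof.
\end{proof}

\section{Classification of quadrics}

From now on, $\Q$ is the zero set of a non-degenerate quadratic form $F$. We say that $F$ \emph{splits} if $\C^4$ is the $F$-orthogonal direct sum of two twistor lines.

\subsection{Split forms}

\begin{lemma}\label{split}
If $\Q$ contains no twistor line, then $F$ splits.
\end{lemma}

\begin{proof}
The form $\ol{F(jv,jw)}$ is complex bilinear and non-degenerate, so it equals $F(Rv,w)$ for an invertible linear map $R$. Let $v$ be an eigenvector of $R$. Then $F(jv,jw)=0$ if and only if $F(v,w)=0$; that is, $(jv)^\perp=j(v^\perp)$. The orthogonal space of the twistor line $L=\C v+\C jv$ is therefore
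\[
L^\perp=v^\perp\cap j(v^\perp).
\]
This is $j$-invariant, so it is also a twistor line. It differs from $L$ because $L\not\subset\Q$. Hence $\C^4=L\oplus L^\perp$.
\end{proof}

\begin{lemma}\label{takagi}
If $F$ splits, then it is equivalent to \eqref{diag} with $0\le\nu<\pi/2$.
\end{lemma}

\begin{proof}
Move the two twistor lines to $L_0$ and $L_\infty$, so that $F=F_1(\xi)+F_2(W)$ with $F_1,F_2$ non-degenerate. By Takagi's factorization \cite[\S4.4]{HJ}, a unitary substitution makes any complex quadratic form diagonal with non-negative coefficients. Since $U(2)=U(1)\cdot SU(2)$ and $\HH\setminus\{0\}=\R_{>0}\cdot SU(2)$, quaternionic substitutions give
\[
F_1=e^{i\phi_1}(e^\lambda\xi_1^2+e^{-\lambda}\xi_2^2),\qquad
F_2=e^{i\phi_2}(e^\mu W_1^2+e^{-\mu}W_2^2).
\]
Substituting $e_3W$ for $W$ changes $\phi_2$ by $\pi$, so we may assume that $0\le\phi_1-\phi_2<\pi$. Now divide $F$ by $e^{i(\phi_1+\phi_2)/2}$.
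\end{proof}

\subsection{Quadrics and twistor lines}

\begin{proposition}\label{line}
If $\Q$ contains a twistor line, then $F$ is equivalent to
\begin{equation}\label{ck}
\omega(\xi,\,a\xi+bW),\qquad a=-ice_2,\quad b=1+ike_1,
\end{equation}
for some $c\in\{0,1\}$ and $k\in[0,1)$.
\end{proposition}

\begin{proof}
Move the twistor line to $L_\infty$. Then $F=\omega(\xi,a\xi+bW)$ for some matrices $a,b$, where $a$ is trace-free and $b$ is invertible. For a unit quaternion $u$, the substitution $(\xi,W)\mapsto(u\xi,uW)$ conjugates $a$ and $b$ by $u$. In this way we can apply any rotation of $\R^3$ to both.

Multiply $F$ by a scalar to make $\det b>0$. By \eqref{det}, we then have $b=s+is'$ with $s,s'\in\HH$ orthogonal and $|s'|<|s|$. Substituting $s^{-1}W$ for $W$ replaces $b$ by $1+is's^{-1}$, where $s's^{-1}\in\R^3$ has length $k<1$. After a rotation, $b=1+ike_1$.

The substitution $W\mapsto W+q\xi$ fixes $b$ and adds to $a$ the matrix
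\begin{equation}\label{bq}
(bq)^\circ=(x_1,x_2,x_3)+ik(x_0,-x_3,x_2)\in\R^3\oplus i\R^3 .
\end{equation}
Choose $x_1,x_2,x_3$ to make $a\in i\R^3$. If $k\ne0$, choose $x_0$ to remove the $e_1$-component of $a$ as well. A rotation that fixes $ke_1$ now gives $a=-ice_2$ with $c\ge0$. If $c>0$, substitute $cW$ for $W$ and divide $F$ by $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
By the preceding three results, we need only consider \eqref{ck}. When $c=1$, this form expands to \eqref{nondiag}. When $c=0$, substitute $e_2W$ for $W$. Since $be_2=e_2+ike_3$ is trace-free, the form becomes a symmetric bilinear expression $G(\xi,W)$. The identity
\[
4G(\xi,W)=G(\xi+W,\xi+W)-G(\xi-W,\xi-W)
\]
shows that it splits along $L_1$ and $L_{-1}$, so Lemma~\ref{takagi} applies.
\end{proof}

\section{Smooth points}

The restriction of $F$ to $L_q$ is a binary form
\[
F(\xi,q\xi)=A(q)\xi_1^2+2B(q)\xi_1\xi_2+C(q)\xi_2^2,
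\]
and $D\cap\R^4$ is the zero set of $\Delta=AC-B^2\colon\R^4\to\C$.

\begin{lemma}\label{smooth}
Let $p\in D$, and suppose that $L_p\not\subset\Q$. After a conformal transformation taking $p$ to $0$, the function $\Delta$ is a submersion at $0$. In particular, $D$ is a smooth surface near $p$.
\end{lemma}

\begin{proof}
Move the point of tangency to $v=(0,1,0,0)\in L_0$. Then $A(0)\ne0$ and $B(0)=C(0)=0$, so $d\Delta=A(0)\,dC$ at $0$. Since $C(q)=F(0,1,-\ol z_2,\ol z_1)$, at $0$ we have
\[
dC=-\frac{\partial F}{\partial W_1}(v)\,d\ol z_2+\frac{\partial F}{\partial W_2}(v)\,d\ol z_1 .
\]
The derivatives of $F$ with respect to $\xi_1,\xi_2$ vanish at $v$, by tangency. As $\Q$ is non-singular, the two coefficients above cannot both vanish. Hence $dC$ maps $\R^4$ onto $\C$.
\end{proof}

\section{Topology of the discriminant locus}

\subsection{Quadrics without twistor lines}

\begin{proposition}\label{unknot}
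If $\Q$ contains no twistor line, then a smooth isotopy of $S^4$ carries $D$ to the Clifford torus
\[
T=\{x_0^2+x_2^2=x_1^2+x_3^2=\tfrac12\}\subset S^3 .
\]
\end{proposition}

\begin{proof}
Since $SO_\circ(1,5)$ is connected, Lemmas~\ref{split} and \ref{takagi} allow us to assume that $F$ is \eqref{diag}, with $0\le\nu<\pi/2$. No form \eqref{diag} vanishes on $L_\infty$. If one vanishes on $L_q$, then its $\xi$-part is the negative of its $W$-part evaluated at $q\xi$. Taking determinants gives $e^{2i\nu}=|q|^4e^{-2i\nu}$, which forces $\nu=0$.

Let $F_t$, for $0\le t\le1$, be the forms whose parameters run along the segment from $(\lambda,\mu,\nu)$ to $(0,0,\pi/4)$, and let $D_t$ be their discriminant loci. For $t>0$ the third parameter lies in $(0,\pi/2)$. Thus none of these quadrics contains a twistor line.

Consider the compact set $M=\{(t,p):p\in D_t\}\subset[0,1]\times S^4$. By Lemma~\ref{smooth}, it is locally the zero set of a smooth function $\Delta_t(q)$ whose derivative in $q$ is surjective. So $M$ is a submanifold, and near each of its points there is a vector field $\partial_t+V$ tangent to $M$, with $V$ tangent to the factor $S^4$. Use a partition of unity to combine these fields with the field $\partial_t$ on the complement of $M$. The resulting flow is an isotopy of $S^4$ that carries $D=D_0$ to $D_1$.

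The final form is a multiple of $i(\xi_1^2+\xi_2^2)+W_1^2+W_2^2$. It is non-degenerate on $L_\infty$, so $\infty\notin D_1$. For this form,
\[
\Delta=\det(i+q^\top q)=|q|^4-1+2i(x_0^2+x_2^2-x_1^2-x_3^2),
\]
whence $D_1=T$.
\end{proof}

\subsection{Quadrics with a twistor line}

\begin{proposition}\label{pinch}
Let $F$ be the form \eqref{ck}.
\begin{enumerate}
\item[(a)] If $c=k=0$, then $\Q=\Q_0$, $D=S^1$ and $\pi^{-1}(D)\subset\Q$.
\item[(b)] If $c=0$ and $k>0$, then the twistor lines in $\Q$ are $L_0$ and $L_\infty$, and $D$ is a torus pinched at two points.
\item[(c)] If $c=1$, then the only twistor line in $\Q$ is $L_\infty$, and $D$ is a torus pinched at one point.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) was seen in Section~\ref{realq}. In general, \eqref{bq} shows that $F(\xi,q\xi)=\omega(\xi,(X+iY)\xi)$, where
\[
X=(x_1,x_2,x_3),\qquad Y=(kx_0,\,-kx_3-c,\,kx_2).
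\]
The line $L_q$ lies in $\Q$ exactly when $X=Y=0$, that is, when $q\in\R$ and $c=kx_0=0$. This proves the assertions about twistor lines.

By \eqref{det}, $q\in D$ if and only if $\langle X,Y\rangle=0$ and $|X|=|Y|$. With $\kappa=1-k^2>0$, these equations read
\[
cx_2=kx_0x_1,\qquad
x_1^2+\kappa x_2^2+\kappa\Big(x_3-\frac{ck}{\kappa}\Big)^2=k^2x_0^2+\frac{c^2}{\kappa}.
\]
In case (b), they define the double cone $x_1=0$, $\kappa(x_2^2+x_3^2)=k^2x_0^2$. In case (c), they define the graph $x_2=kx_0x_1$ over the family of ellipses
\[
(1+\kappa k^2x_0^2)\,x_1^2+\kappa\Big(x_3-\frac k\kappa\Big)^2=k^2x_0^2+\frac1\kappa,\qquad x_0\in\R,
\]
and this is a cylinder $S^1\times\R$.

Since $D$ is compact and contains $\infty$, it is the one-point compactification of $D\cap\R^4$. For the double cone this is a torus pinched twice, and for the cylinder it is a torus pinched once. Away from the pinch points, $D$ is smooth by Lemma~\ref{smooth}.
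\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Q$ contains no twistor line, Proposition~\ref{unknot} shows that it has type (1), since stereographic projection takes $T$ to a torus of revolution. Otherwise, Propositions~\ref{line} and \ref{pinch} show that it has type (0) or (2). The number of twistor lines distinguishes the three types.
\end{proof}

\begin{remark}
Every non-singular real quadric has type (0), and so is equivalent to $\Q_0$. Indeed, it is preserved by $j$, which has no fixed point in $\CP^3$. It therefore cannot meet a twistor line in exactly one point, as quadrics of types (1) and (2) do.
\end{remark}

\subsection{Lifting the complement}

\begin{proof}[Proof of Theorem~\ref{torus}]
The torus $T$ bounds the solid torus
\[
N=\{q\in S^3:x_0^2+x_2^2\le\tfrac12\}.
\]
The set $S^4\setminus N$ consists of the two open hemispheres, joined along the non-empty connected open subset $S^3\setminus N$ of the equator. By van Kampen's theorem, it is simply connected. Proposition~\ref{unknot} therefore provides a smooth solid torus $N'$ with boundary $D$ and simply connected complement.

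Away from $D$, each twistor line meets $\Q$ transversally in two points, so $\pi|_\Q$ is a smooth double covering there. Over $S^4\setminus N'$ this covering is trivial. Its two sheets are complex submanifolds and graphs of smooth sections. They define two OCSes that differ at every point.
\end{proof}

\end{document}
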